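\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Spectral asymptotics on the line by contour integration]{The WKB Green function and Pleijel's inequality:\\ a short proof of spectral asymptotics on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a symmetric first order differential operator on $\R$ whose coefficients are bounded together with all their derivatives. Galkowski, Parnovski and Shterenberg proved that the spectral function of $-\frac{d^2}{dx^2}+Q$ has a complete asymptotic expansion at high energy. We give a short, elementary proof of their theorem, including the statements about derivatives, off-diagonal behaviour and semiclassical operators. We show that the spectral function agrees, to any prescribed order, with the integral of the WKB Green function over a circle. The proof rests on the resolvent identity and an inequality of Pleijel.
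\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R\to\R$ belong to $C_b^\infty(\R)$, that is, let all the norms $\|V\|_{C^K}:=\sum_{l\le K}\sup|V^{(l)}|$ be finite, and put
\[
H:=D^2+V,\qquad D:=-i\partial_x .
\]
This operator is self-adjoint in $L^2(\R)$. Its \emph{spectral function} $E(H)(\rho;x,y)$ is the integral kernel of $1_{(-\infty,\rho^2]}(H)$, and the restriction of this kernel to $y=x$ is the \emph{local density of states}. Our aim is a short proof of the following theorem of Galkowski, Parnovski and Shterenberg \cite[Theorem 1.1]{GPS}, and of the more general versions stated in Sections~\ref{s:formulate} and~\ref{s:semi}.

\begin{theorem}\label{t:main}
There are universal polynomials $f_0,f_1,\dots$ in $V$ and its derivatives such that, for every $N\ge1$,
\begin{equation}\label{e:main}
\Big|E(H)(\rho;x,x)-\sum_{j=0}^{N-1}f_j(x)\rho^{1-2j}\Big|\le C_N\rho^{1-2N},\qquad x\in\R,\quad \rho\ge1 .
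\end{equation}
The first three are $f_0=\frac1\pi$, $f_1=-\frac{V}{2\pi}$ and $f_2=\frac{V''-3V^2}{24\pi}$. The constant $C_N$ depends only on $N$ and an upper bound for $\|V\|_{C^{2N}}$.
\end{theorem}

Such an expansion was conjectured, in every dimension, by Parnovski and Shterenberg \cite{PaSh}. Before \cite{GPS} it was known for compactly supported potentials \cite{PoSh,Va}, for periodic potentials and classes of almost periodic ones \cite{ShSh,PaSh}, and for certain modulated almost periodic potentials on the line \cite{Ga}. To our knowledge, \cite{GPS} contains the only earlier proof for general $V\in C_b^\infty(\R)$.

\subsection{The method}

The argument of \cite{GPS} first replaces $V$ by a potential with a very long period, and justifies this by long-time wave propagation and Tauberian estimates. It then conjugates the new operator to a Fourier multiplier by a sequence of gauge transforms in anisotropic pseudodifferential calculi. Finally it undoes the conjugations by stationary phase and glues together expansions obtained on dyadic ranges of energy. The central obstacle is that an antiderivative of $V$ need not be bounded, which produces small divisors in the gauge transform.

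We work with the resolvent, and need none of these steps. Let $a(x,k^2)=1+V(x)/4k^2+\cdots$ be a truncation of the formal solution of
\begin{equation}\label{e:milne}
a''+(k^2-V)a=k^2a^{-3}.
\end{equation}
The functions $a\exp(\pm ik\int_0^x a^{-2})$ solve $Hu=k^2u$ exactly once $V$ is changed by an amount that is, uniformly on $\R$, as high a power of $1/|k|$ as we wish. Antiderivatives occur only in the phase. There they do no harm: the phase is real for real $k$, and so the exponential decay of the free solutions persists for $\Im k>0$, \emph{however small $\Im k$ is}. The Green function built from these solutions therefore approximates the true one down to distance $\rho^{-N}$ from the spectrum, for any prescribed $N$. Cauchy's formula then gives
\[
E(H)(\rho;x,x)\sim\frac1{2\pi}\int_{-\rho}^{\rho}a(x,k^2)^2\,dk,
\]
where the path of integration is the upper semicircle. This is \eqref{e:main}.

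The ingredients are classical. Equation \eqref{e:milne} is the amplitude equation of Milne \cite{Mi}, and $a^2$ is, up to a factor, the expansion of the diagonal of the resolvent studied by Gelfand and Dikii \cite{GD}. The contour integral is stopped short of the spectrum by means of an inequality of Pleijel \cite{Pl}. Combining that inequality with resolvent asymptotics near the real axis is the method of Agmon and Kannai \cite{AK}; for half-line problems see also Harris \cite{Ha}. Estrada and Fulling \cite{EF} used WKB solutions in their study of expansions of spectral densities in the Ces\`aro sense.

The work closest to our resolvent estimate is that of Zhang \cite{Zh}. For potentials with bounded derivatives, it gives expansions of the Weyl functions in regions that approach the real axis at a polynomial rate, with an application to the KdV hierarchy. The proof there diagonalises a first order system and constructs exact solutions by a fixed point argument. It also uses reality on the real axis to preserve exponential decay. We do not need exact solutions, since the resolvent identity compares the two Green functions directly.

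\subsection{Strategy of the proof}

There are three steps: the construction of $a$ (Lemmas~\ref{l:formal} and~\ref{l:amplitude}), the comparison of Green functions (Lemma~\ref{l:green}), and the integration over a circle (Proposition~\ref{p:compare}). Theorem~\ref{t:main} follows at once. Derivatives are then handled by interpolation, and the off-diagonal expansion by integration by parts in $k$. We prove everything that we use, apart from the spectral theorem and basic facts about Sobolev spaces.

\subsection{Statement of the results at high energy}\label{s:formulate}

A formally self-adjoint operator $Q=q_1D+q_0$ can be written as $AD+DA+V$ with the real coefficients $A=q_1/2$ and $V=\Re q_0$. Let $H=D^2+AD+DA+V$.

\begin{theorem}\label{t:high}
For all integers $N\ge1$ and $M\ge0$ there is $K$ with the following property. For all $B,R>0$ there is $C$ such that, if $\|A\|_{C^K}+\|V\|_{C^K}\le B$, $\rho\ge1$ and $\alpha+\beta\le M$, then
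\[
\Big|\partial_x^\alpha\partial_y^\beta E(H)(\rho;x,y)|_{y=x}-\sum_{j=0}^{N-1}f_{j,\alpha,\beta}(x)\rho^{1+\alpha+\beta-j}\Big|\le C\rho^{1+\alpha+\beta-N}
\]
for all $x\in\R$, and
\[
\Big|\partial_x^\alpha\partial_y^\beta\Big(E(H)(\rho;x,y)-\sum_\pm e^{\pm i\rho|x-y|}\sum_{j=0}^{N-1}\rho^{-j}g_j^\pm(x,y)\Big)\Big|\le C\rho^{\alpha+\beta-N}|x-y|^{-N}
\]
whenever $\rho^{-1}\le|x-y|\le R$. The coefficients are those of Theorem~\ref{t:semi} below for $\omega=1$, $\bA=A$ and $\bV=\hbar V$. Moreover, $f_{j,0,0}=0$ for odd $j$.
\end{theorem}

\subsection{Statement of the results for semiclassical operators}\label{s:semi}

For $0<\hbar\le1$ let
\[
\bH:=\hbar^2D^2+\hbar\big(\bA\,\hbar D+\hbar D\,\bA+\bV\big),
\]
where the real functions $\bA$ and $\bV$ may depend on $\hbar$. We assume that there are real functions $A_l,V_l$, independent of $\hbar$, such that
\begin{equation}\label{e:class}
\Big\|\bA-\sum_{l<m}\hbar^lA_l\Big\|_{C^K}+\Big\|\bV-\sum_{l<m}\hbar^lV_l\Big\|_{C^K}\le B\hbar^m,\qquad 0\le m\le K .
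\end{equation}
This holds, with a single $B$, on any bounded set of formally self-adjoint operators in the class $\mathbf{Diff}^1_K(\R)$ of \cite{GPS}. We write $\bE(\omega;x,y)$ for the kernel of $1_{(-\infty,\omega^2]}(\bH)$.

\begin{theorem}\label{t:semi}
For all integers $N\ge1$ and $M\ge0$ there is $K$ with the following property. For all $B,R>0$ and every compact interval $I\subset(0,\infty)$ there is $C$ such that, if \eqref{e:class} holds, $0<\hbar\le1$, $\omega\in I$ and $\alpha+\beta\le M$, then
\begin{equation}\label{e:on}
\Big|\partial_x^\alpha\partial_y^\beta\bE(\omega;x,y)|_{y=x}-\sum_{j=0}^{N-1}f_{j,\alpha,\beta}(\omega,x)\hbar^{j-1-\alpha-\beta}\Big|\le C\hbar^{N-1-\alpha-\beta}
\end{equation}
for all $x\in\R$, and
\begin{equation}\label{e:off}
\Big|\partial_x^\alpha\partial_y^\beta\Big(\bE(\omega;x,y)-\sum_\pm e^{\pm i\omega|x-y|/\hbar}\sum_{j=0}^{N-1}\hbar^jg_j^\pm(\omega,x,y)\Big)\Big|\le C\frac{\hbar^{N-\alpha-\beta}}{|x-y|^{N}}
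\end{equation}
whenever $\hbar\le|x-y|\le R$.

Each $f_{j,\alpha,\beta}$ is a universal polynomial in $\omega^{\pm1}$ and in the $A_l$, $V_l$ and their derivatives at $x$. The $g_j^\pm$ are given by \eqref{e:g} for $x>y$, and satisfy $g_j^\pm(\omega,x,y)=\overline{g_j^\mp(\omega,y,x)}$. The coefficient $f_{0,\alpha,\beta}$ vanishes if $\alpha+\beta$ is odd. For even $\alpha+\beta$ and for $x>y$, respectively,
\begin{equation}\label{e:leading}
f_{0,\alpha,\beta}=\frac{i^{\alpha-\beta}\omega^{\alpha+\beta+1}}{\pi(\alpha+\beta+1)},\qquad
g_0^\pm=\pm\frac{\exp\big(-i\int_y^x(A_0\pm\frac{V_0}{2\omega})\,dt\big)}{2\pi i(x-y)} .
\end{equation}
\end{theorem}

\begin{remark}
These are the expansions of \cite[\S\S1.3--1.4]{GPS}, where \eqref{e:off} is stated in the smaller range $\hbar^{1-\delta}\le|x-y|\le R$. A few coefficient values listed in the arXiv version of \cite{GPS} differ from ours. There $f_{0,\alpha,\beta}$ has the numerator $(-1)^\beta\omega^2$, the exponential in $g_0^\pm$ is absent, and $f_{j,0,0}$ is said to vanish for odd $j$ in the semiclassical case too. Constant coefficients $\bA=A_0$, $\bV=V_0$ show that those values need correcting. For small $\hbar$ one then has
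\[
\bE(\omega;x,y)=e^{-iA_0(x-y)}\frac{\sin(\kappa(x-y)/\hbar)}{\pi(x-y)},\qquad\kappa=(\omega^2-\hbar V_0+\hbar^2A_0^2)^{1/2},
\]
which confirms \eqref{e:leading} and gives $f_{1,0,0}=-V_0/2\pi\omega$.
\end{remark}

\begin{remark}
It is asked in \cite[\S1.4]{GPS} whether one oscillatory integral can describe $\bE$ to all orders both on and off the diagonal. Proposition~\ref{p:uniform} gives such a description for $x\ge y$, with the integral taken over a complex contour.
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{s:notation} fixes notation and removes the first order term. Section~\ref{s:technical} contains Pleijel's inequality and an interpolation inequality. In Section~\ref{s:compare} we compare the spectral function with an explicit contour integral. In Section~\ref{s:compute} we expand that integral and prove the three theorems.

\section{Notation and first reductions}\label{s:notation}

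Throughout, $\omega\in I$, and $K$ is large enough in terms of the orders of approximation and differentiation under discussion. The constants $C$, $\hbar_0$ and those in $O(\cdot)$ may depend on these orders and on $B,R,I$. They are uniform in $\hbar,\omega,k,x,y$ and in the coefficients satisfying \eqref{e:class}. We write
\[
\Omega:=\{(x,y):x\ge y\},\qquad \gamma:=\{\omega e^{i\theta}:0\le\theta\le\pi\},
\]
and orient $\gamma$ from $-\omega$ to $\omega$.

\subsection{Removing the first order term}
Put
\[
W:=\bV-\hbar\bA^2,\qquad P:=\hbar^2D^2+\hbar W .
\]
Then $\bH=(\hbar D+\hbar\bA)^2+\hbar W=UPU^*$, where $U$ is multiplication by $\exp(-i\int_0^x\bA)$. Hence, if $e(x,y)$ is the kernel of $\Pi:=1_{(-\infty,\omega^2]}(P)$,
\begin{equation}\label{e:gauge}
\bE(\omega;x,y)=e^{-i\int_y^x\bA}\,e(x,y).
\end{equation}
The function $W$ has an expansion $\sum\hbar^lW_l$ in the sense of \eqref{e:class}, with a new constant $B$. Each $W_l$ is a real polynomial in the $A_j$ and $V_j$, and $W_0=V_0$.

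\subsection{Kernels}
For an operator $T$ with a continuous kernel we put $\|T\|_\infty:=\sup_{x,y}|T(x,y)|$. Fix $\hbar$, and fix $c$ with $P+c\ge1$. The form domain of $P$ is the Sobolev space $H^1(\R)$, and $x\mapsto\delta_x$ is bounded and continuous with values in $H^{-1}(\R)$. So $v_x:=(P+c)^{-1/2}\delta_x$ is a bounded continuous family in $L^2$. If $F$ is a Borel function and $(1+|t|)F(t)$ is bounded on the spectrum, then $F(P)$ has the bounded continuous kernel
\[
F(P)(x,y)=\langle(P+c)F(P)v_y,v_x\rangle .
\]
If $F$ and $\Phi$ are two such functions and $|F|\le\Phi$, then the Cauchy--Schwarz inequality gives $|F(P)(x,y)|^2\le\Phi(P)(x,x)\,\Phi(P)(y,y)$. Thus
\begin{equation}\label{e:dominate}
|F|\le\Phi\quad\Longrightarrow\quad\|F(P)\|_\infty\le\|\Phi(P)\|_\infty .
\end{equation}
For $z$ outside the spectrum, $G_z$ denotes the kernel of $(P-z)^{-1}$. By the above, $\|G_z\|_\infty<\infty$.

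We shall also need a crude bound on the derivatives of $e$.

\begin{lemma}\label{l:crude}
If $m\ge1$ and $\|W\|_{C^{2m}}\le B$, then $\|e\|_{C^m(\R^2)}\le C\hbar^{-4m}$ for $0<\hbar\le1$.
\end{lemma}

\begin{proof}
On the range of $\Pi$ the operator $P$ is bounded, uniformly in $\hbar$, and it maps this range to itself. The identity $\hbar^2u''=\hbar Wu-Pu$ and induction on $l$ therefore give $\|\Pi\|_{L^2\to H^{2l}}\le C\hbar^{-2l}$ for $l\le m$. Since $\Pi=\Pi\Pi^*$, we get $\|\Pi\|_{H^{-2m}\to H^{2m}}\le C\hbar^{-4m}$. Finally, $e(x,y)=\langle\Pi\delta_y,\delta_x\rangle$, and $x\mapsto\delta_x\in H^{-2m}$ has $m$ bounded continuous derivatives.
\end{proof}

\section{Two technical estimates}\label{s:technical}

The first estimate is Pleijel's inequality \cite{Pl}, written for kernels.

\begin{lemma}\label{l:pleijel}
Suppose that $P\ge-\omega^2/2$. Let $\zeta=\omega^2e^{i\vartheta}$ with $0<\vartheta\le\pi/2$, and let $\Gamma$ be the arc of the circle $|z|=\omega^2$ that runs anticlockwise from $\zeta$ to $\bar\zeta$. Then, with an absolute constant $C$,
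\[
\Big\|e+\frac1{2\pi i}\int_\Gamma G_z\,dz\Big\|_\infty\le C\,\Im\zeta\;\|G_\zeta\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $\eta=\Im\zeta$ and, for $t>-\omega^2$, put $s=(t-\Re\zeta)/\eta$. Then $t\le\omega^2$ if and only if $s\le s_0:=\tan(\vartheta/2)$, and $0<s_0\le1$. Following the argument of $z-t$ along $\Gamma$, we find
\[
\frac1{2\pi i}\int_\Gamma\frac{dz}{t-z}=-\frac12+\frac1\pi\arctan s .
\]
The function
\[
\psi(s):=1_{s\le s_0}-\frac12+\frac1\pi\arctan s+\frac1\pi\frac{s}{1+s^2}
\]
is bounded. For $|s|>1$ it equals $\frac1\pi\big(\frac s{1+s^2}-\arctan\frac1s\big)=O(|s|^{-3})$. Hence $|\psi(s)|\le C/(1+s^2)$. Since $\eta/(t-\zeta)=(s+i)/(1+s^2)$, we have shown that
\[
1_{t\le\omega^2}+\frac1{2\pi i}\int_\Gamma\frac{dz}{t-z}=\psi(s)-\frac1\pi\Re\frac\eta{t-\zeta},\qquad|\psi(s)|\le C\Im\frac\eta{t-\zeta}.
\]
Now substitute $P$ for $t$. The real and imaginary parts of $\eta(P-\zeta)^{-1}$ have kernels bounded by $\eta\|G_\zeta\|_\infty$, and \eqref{e:dominate} applies to the term $\psi$.
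\end{proof}

The second is a standard interpolation inequality. It is not needed for Theorem~\ref{t:main}.

\begin{lemma}\label{l:interpolate}
For $F\in C^{M+1}(\Omega)$ and $0<s\le1$,
\[
\|F\|_{C^M(\Omega)}\le C_M\big(s^{-M}\|F\|_{C^0(\Omega)}+s\|F\|_{C^{M+1}(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Let $p\in\Omega$ and $S=[0,1]\times[-1,0]$, so that $p+sS\subset\Omega$. The Taylor polynomial of degree $M$ of $v\mapsto F(p+sv)$ at $0$ is bounded on $S$ by $\|F\|_{C^0}+C_Ms^{M+1}\|F\|_{C^{M+1}}$. All norms on polynomials of degree at most $M$ are equivalent. So its coefficients $s^{\alpha+\beta}\partial_x^\alpha\partial_y^\beta F(p)/\alpha!\beta!$ obey the same bound, up to a constant.
\end{proof}

\section{Comparison with a contour integral}\label{s:compare}

\subsection{The amplitude}
Primes denote derivatives in $x$. The semiclassical form of \eqref{e:milne}, with $z=k^2$, is
\begin{equation}\label{e:formal}
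a^{-4}-1=\frac1z\Big(\hbar^2\frac{a''}a-\sum_{l\ge0}\hbar^{l+1}W_l\Big).
\end{equation}
In the next lemma the $W_l$ and their derivatives are treated as indeterminates.

\begin{lemma}\label{l:formal}
Equation \eqref{e:formal} has a unique formal solution $1+\sum_{j\ge1}\hbar^ja_j(x,z)$. Each $a_j$ is a polynomial with real coefficients in $1/z$ and in those $W_l^{(m)}$ for which $l+m\le j-1$. In particular $a_1=W_0/4z$. If $W_l=0$ for all $l\ne1$, then the solution is a power series in $\hbar^2/z$ with coefficients independent of $z$.
\end{lemma}

\begin{proof}
The coefficient of $\hbar^j$ on the left of \eqref{e:formal} is $-4a_j$ plus a real polynomial in $a_1,\dots,a_{j-1}$. On the right it is $-W_{j-1}/z$ plus $1/z$ times a real polynomial in the $a_i$ and $a_i''$ with $i\le j-2$. This determines the $a_j$ recursively, in the stated form. If only $W_1$ is present, then $\hbar$ and $z$ enter \eqref{e:formal} only through $\hbar^2/z$, and the same recursion gives a solution in powers of that variable.
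\end{proof}

Fix an integer $n\ge2$. From now on $a$ is the truncated series and $r$ is its defect:
\begin{equation}\label{e:ar}
a:=1+\sum_{j=1}^{n-1}\hbar^ja_j,\qquad r:=z(a^{-4}-1)-\hbar^2\frac{a''}a+\hbar W .
\end{equation}

\begin{lemma}\label{l:amplitude}
There is $\hbar_0>0$ such that, for $\hbar\le\hbar_0$, $x\in\R$, $k\in\gamma$ and $z=k^2$,
\[
|a-1|\le\tfrac12,\qquad|r|\le C\hbar^n,\qquad\Im(ka^{-2})\ge\tfrac12\Im k .
\]
\end{lemma}

\begin{proof}
The first bound is clear. Replacing $W$ by $\sum_{l\le n-2}\hbar^lW_l$ changes $r$ by $O(\hbar^n)$. After this replacement $r$ is holomorphic in $\hbar$ and uniformly bounded in a fixed disc around $0$. Its Taylor coefficients of order less than $n$ vanish by \eqref{e:formal}, which gives the second bound.

For the third, write $k=\omega e^{i\theta}$ and $\varphi(\theta)=\Im\big(k(a^{-2}-1)\big)$. We have $|\partial_\theta\varphi|\le C\hbar$. Since $a$ is real when $k$ is real, we also have $\varphi(0)=\varphi(\pi)=0$. Therefore $|\varphi(\theta)|\le C\hbar\min(\theta,\pi-\theta)\le\frac12\omega\sin\theta$ for small $\hbar$.
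\end{proof}

We decrease $\hbar_0$ when necessary, and in particular assume that $P\ge-\omega^2/2$ for $\hbar\le\hbar_0$.

\subsection{The Green function}
For $k\in\gamma$ and $z=k^2$ put
\[
u_\pm(x):=a(x,z)\exp\Big(\pm\frac{ik}\hbar\int_0^xa(t,z)^{-2}dt\Big),
\]
\[
\widetilde G_k(x,y):=\frac{i}{2\hbar k}\,u_+(\max(x,y))\,u_-(\min(x,y)).
\]
By Lemma~\ref{l:amplitude},
\begin{equation}\label{e:decay}
|\widetilde G_k(x,y)|\le C\hbar^{-1}e^{-\Im k\,|x-y|/2\hbar}.
\end{equation}
Let $\gamma'$ be the part of $\gamma$ on which $\hbar^{n-1}\le\theta\le\pi-\hbar^{n-1}$.

\begin{lemma}\label{l:green}
For $\hbar\le\hbar_0$ and $k\in\gamma'$,
\[
\|G_{k^2}\|_\infty\le\frac C\hbar,\qquad\|G_{k^2}-\widetilde G_k\|_\infty\le C\frac{\hbar^{n-1}}{\Im k}.
\]
\end{lemma}

\begin{proof}
From $u_\pm'/u_\pm=a'/a\pm ik\hbar^{-1}a^{-2}$ we get
\[
u_\pm''/u_\pm=a''/a-z\hbar^{-2}a^{-4},\qquad u_+'u_--u_+u_-'=2ik/\hbar .
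\]
The first identity says that $(P-z)u_\pm=ru_\pm$. The second says that $\partial_x\widetilde G_k(x,y)$ jumps by $-\hbar^{-2}$ at $x=y$. Hence
\[
(P-z)\widetilde G_k(\cdot,y)=\delta_y+r\,\widetilde G_k(\cdot,y).
\]
The function $\widetilde G_k(\cdot,y)$ is continuous, and it and its derivative decay exponentially, so it lies in $H^1$. The point $z$ is outside the spectrum, since it is either non-real or equal to $-\omega^2$. Applying $(P-z)^{-1}:H^{-1}\to H^1$, we obtain
\[
\widetilde G_k(x,y)-G_z(x,y)=\int_\R G_z(x,t)\,r(t)\,\widetilde G_k(t,y)\,dt .
\]
By \eqref{e:decay}, $\|\widetilde G_k(\cdot,y)\|_{L^1}\le C/\Im k$. Thus
\begin{equation}\label{e:absorb}
\|\widetilde G_k-G_z\|_\infty\le\frac{C\hbar^n}{\Im k}\,\|G_z\|_\infty .
\end{equation}
On $\gamma'$ we have $C\hbar^n/\Im k=O(\hbar)$, which is at most $\frac12$ for small $\hbar$. As $\|G_z\|_\infty$ is finite, it follows that $\|G_z\|_\infty\le2\|\widetilde G_k\|_\infty\le C/\hbar$. Inserting this in \eqref{e:absorb} gives the second estimate.
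\end{proof}

\subsection{The spectral function}
For $(x,y)\in\Omega$ define
\begin{equation}\label{e:en}
\begin{aligned}
e_n(x,y)&:=\frac1{\pi i}\int_\gamma\widetilde G_k(x,y)\,k\,dk\\
&\phantom{:}=\frac1{2\pi\hbar}\int_\gamma a(x,k^2)\,a(y,k^2)\exp\Big(\frac{ik}\hbar\int_y^xa(t,k^2)^{-2}dt\Big)dk .
\end{aligned}
\end{equation}

\begin{proposition}\label{p:compare}
For $\hbar\le\hbar_0$ we have $\|e-e_n\|_{C^0(\Omega)}\le C\hbar^{n-2}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:pleijel} with $\vartheta=2\hbar^{n-1}$. The map $k\mapsto k^2$ takes $\gamma'$ onto $\Gamma$ and reverses the orientation. Also $\Im\zeta\,\|G_\zeta\|_\infty\le C\hbar^{n-2}$ by Lemma~\ref{l:green}. Hence
\[
e(x,y)=\frac1{\pi i}\int_{\gamma'}G_{k^2}(x,y)\,k\,dk+O(\hbar^{n-2}).
\]
By Lemma~\ref{l:green}, replacing $G_{k^2}$ by $\widetilde G_k$ causes an error of at most
\[
C\hbar^{n-1}\int_{\gamma'}\frac{|dk|}{\Im k}\le C\hbar^{n-1}\log\frac1\hbar\le C\hbar^{n-2}.
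\]
Finally, $\gamma\setminus\gamma'$ has length $O(\hbar^{n-1})$ and $\widetilde G_k=O(\hbar^{-1})$ there, so we may replace $\gamma'$ by $\gamma$.
\end{proof}

\section{Computing the expansions}\label{s:compute}

\subsection{The local density of states}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\hbar=1/\rho$, $\omega=1$, $\bA=0$ and $W=\hbar V$. Then $P=\hbar^2H$ and $e=E(H)(\rho;\cdot,\cdot)$. Let $n=2N+1$. By Lemma~\ref{l:formal},
\[
a(x,k^2)^2=\sum_{j=0}^{N-1}c_j(x)(\rho k)^{-2j}+O(\rho^{-2N}),\qquad|k|=1,
\]
where the $c_j$ are universal polynomials in $V$ and its derivatives. We have $\int_\gamma k^{-2j}dk=2/(1-2j)$. So Proposition~\ref{p:compare} at $y=x$ gives \eqref{e:main} for $\rho\ge1/\hbar_0$, with
\[
f_j=\frac{c_j}{\pi(1-2j)}.
\]
For $1\le\rho\le1/\hbar_0$, the estimate follows from Lemma~\ref{l:crude} with $m=1$.

The recursion gives $za_2=V/4$ and $z^2a_4=(5V^2-2V'')/32$. Hence $c_0=1$, $c_1=V/2$ and $c_2=(3V^2-V'')/8$. Section~\ref{s:compare} used only bounds on $W$, $a$, $a'$ and $a''$. By Lemma~\ref{l:formal}, these involve at most $2N$ derivatives of $V$.
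\end{proof}

\subsection{One formula on and off the diagonal}
By \eqref{e:gauge} and \eqref{e:en}, our approximation to $\bE$ on $\Omega$ is
\begin{equation}\label{e:approx}
e^{-i\int_y^x\bA}\,e_n(x,y)=\frac1{2\pi\hbar}\int_\gamma e^{ik(x-y)/\hbar}\,b(x,y,k)\,dk,
\end{equation}
where
\begin{equation}\label{e:b}
b:=a(x,k^2)\,a(y,k^2)\exp\Big(i\int_y^x\Big(k\,\frac{a(t,k^2)^{-2}-1}\hbar-\bA(t)\Big)dt\Big).
\end{equation}
Note that $(a^{-2}-1)/\hbar$ is holomorphic at $\hbar=0$, where it equals $-V_0/2k^2$. Substituting the formal series for $a$ and $\bA$ in \eqref{e:b} therefore yields a formal series $\sum_{m\ge0}\hbar^mb_m(x,y,k)$, with
\begin{equation}\label{e:b0}
b_0=\exp\Big(-i\int_y^x\Big(A_0+\frac{V_0}{2k}\Big)dt\Big).
\end{equation}
Each $b_m/b_0$ is a Laurent polynomial in $k$. Its coefficients are polynomials in quantities $p(x)$, $p(y)$ and $\int_y^xp\,dt$, where $p$ ranges over polynomials in the $A_l$, $V_l$ and their derivatives. In particular, $b_m$ is holomorphic in $k\ne0$. It is bounded, with any fixed number of derivatives in $(x,y,k)$, when $k\in\gamma$ and $(x,y)$ lies in
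\[
\Omega_R:=\{(x,y):0\le x-y\le R\}.
\]
Put
\[
T_m(x,y):=\frac1{2\pi\hbar}\int_\gamma e^{ik(x-y)/\hbar}\,b_m(x,y,k)\,dk .
\]

\begin{proposition}\label{p:uniform}
Let $J=N+M+1$. For $0<\hbar\le1$,
\[
\Big\|\bE(\omega;\cdot,\cdot)-\sum_{m<J}\hbar^mT_m\Big\|_{C^M(\Omega_R)}\le C\hbar^N .
\]
\end{proposition}

\begin{proof}
Put $L=N+4(M+1)$ and $n=J+2+ML$, and let $\hbar\le\hbar_0$. On $\Omega$ the exponential in \eqref{e:en} has modulus at most $1$, by Lemma~\ref{l:amplitude}. Each derivative in $x$ or $y$ costs at most a factor $C/\hbar$. So $\|e_n\|_{C^{M+1}(\Omega)}\le C\hbar^{-M-2}$, and with Lemma~\ref{l:crude} we get
\[
\|e-e_n\|_{C^{M+1}(\Omega)}\le C\hbar^{-4(M+1)}.
\]
Proposition~\ref{p:compare} and Lemma~\ref{l:interpolate} with $s=\hbar^L$ now give
\[
\|e-e_n\|_{C^M(\Omega)}\le C\big(\hbar^{n-2-ML}+\hbar^{L-4(M+1)}\big)\le C\hbar^N .
\]
The factor $e^{-i\int_y^x\bA}$ is bounded in $C^M$. Hence $\bE$ differs from \eqref{e:approx} by $O(\hbar^N)$ in $C^M(\Omega)$.

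Since $n>J$, the truncation of $a$ does not affect $b_0,\dots,b_{J-1}$. Taylor's formula in $\hbar$ and \eqref{e:class} show that $b-\sum_{m<J}\hbar^mb_m=O(\hbar^J)$ in $C^M(\Omega_R)$, uniformly in $k\in\gamma$. As $|e^{ik(x-y)/\hbar}|\le1$, this remainder contributes $O(\hbar^{J-1-M})=O(\hbar^N)$ to the $C^M(\Omega_R)$ norm of \eqref{e:approx}.

For $\hbar_0\le\hbar\le1$, the $T_m$ are bounded in $C^M(\Omega_R)$, and so is $\bE$ by Lemma~\ref{l:crude}.
\end{proof}

\subsection{Asymptotics on and off the diagonal}

\begin{proof}[Proof of Theorem~\ref{t:semi}]
The error in Proposition~\ref{p:uniform} is bounded by a constant times the right-hand sides of \eqref{e:on} and \eqref{e:off}. So it suffices to expand $\sum_{m<J}\hbar^mT_m$.

\smallskip
\emph{On the diagonal.} By Lemma~\ref{l:crude}, $\bE$ is $C^M$ across the diagonal, so its derivatives there can be computed from within $\Omega_R$. At $y=x$,
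\begin{multline*}
\hbar^{1+\alpha+\beta}\partial_x^\alpha\partial_y^\beta\sum_{m<J}\hbar^mT_m\\
=\frac1{2\pi}\int_\gamma(ik+\hbar\partial_x)^\alpha(-ik+\hbar\partial_y)^\beta\sum_{m<J}\hbar^mb_m\Big|_{y=x}dk .
\end{multline*}
On the diagonal $b_0=1$ and all the integrals $\int_y^x$ vanish. So the integrand is a polynomial in $\hbar$, $k^{\pm1}$, and the $A_l$, $V_l$ and their derivatives at $x$. For every integer $q$, the integral $\int_\gamma k^qdk$ is a constant multiple of $\omega^{q+1}$. The right-hand side is therefore a polynomial in $\hbar$ with bounded coefficients of the asserted form. For $j<N$ let $f_{j,\alpha,\beta}$ be the coefficient of $\hbar^j$; it does not depend on $J$. This proves \eqref{e:on}. The leading coefficient is $\frac1{2\pi}\int_{-\omega}^\omega(ik)^\alpha(-ik)^\beta dk$, as claimed.

\smallskip
\emph{Off the diagonal.} Since $\bE(\omega;x,y)=\overline{\bE(\omega;y,x)}$, we may assume that $d:=x-y\in[\hbar,R]$. Integrating by parts $N+1$ times along $\gamma$, we obtain
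\begin{equation}\label{e:parts}
\begin{aligned}
\hbar^mT_m&=\sum_{l=0}^N\hbar^{l+m}\sum_\pm\pm e^{\pm i\omega d/\hbar}\,\frac{i^{l-1}\,\partial_k^lb_m(x,y,\pm\omega)}{2\pi d^{\,l+1}}\\
&\qquad+\frac{i^{N+1}\hbar^{N+m}}{2\pi d^{\,N+1}}\int_\gamma e^{ikd/\hbar}\,\partial_k^{N+1}b_m\,dk .
\end{aligned}
\end{equation}
Summed over $m$, the terms with $l+m<N$ give the expansion in \eqref{e:off}, with
\begin{equation}\label{e:g}
g_j^\pm(\omega,x,y):=\pm\sum_{l+m=j}\frac{i^{l-1}\,\partial_k^lb_m(x,y,\pm\omega)}{2\pi(x-y)^{l+1}} .
\end{equation}
By \eqref{e:b0}, $g_0^\pm$ is as in \eqref{e:leading}.

To estimate the other terms, let $\mathcal D$ stand for any product of at most $M$ factors $\hbar\partial_x$ or $\hbar\partial_y$. Since $\hbar\le d$ and $\Im k\ge0$, we have $\mathcal De^{ikd/\hbar}=O(1)$ and $\mathcal Dd^{-l-1}=O(d^{-l-1})$. Moreover,
\[
\mathcal D\,\partial_k^lb_m=O(d^{\,1-m})\qquad\text{if }(l,m)\ne(0,0).
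\]
For $m\ge1$ this holds because $d\le R$. For $m=0$ and $l\ge1$, the function $\partial_k^lb_0$ vanishes on the diagonal and so is $O(d)$, while applying $\hbar\partial_x$ or $\hbar\partial_y$ makes it $O(\hbar)$.

Thus, after $\mathcal D$ is applied, a boundary term in \eqref{e:parts} with $l+m\ge N$ is $O((\hbar/d)^{l+m})$, and the last term is $O((\hbar/d)^{N+m})$. Both are $O((\hbar/d)^N)$, which proves \eqref{e:off}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}]
Apply Theorem~\ref{t:semi} with $\hbar=1/\rho$, $\omega=1$, $\bA=A$ and $\bV=\hbar V$, so that $\bH=\hbar^2H$. In this case $W=\hbar(V-A^2)$. By Lemma~\ref{l:formal}, $b|_{y=x}=a^2$ contains only even powers of $\hbar$. Hence $f_{j,0,0}=0$ for odd $j$.
\end{proof}

\end{document}
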